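\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathit{Act}}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathsf C}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\s}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\must}[1]{{!}{#1}}
\newcommand{\may}[1]{{?}{#1}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bD}{\mathbf D}

\begin{document}

\title{The Stone spaces of modal transition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

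\begin{abstract}
Huth showed that the maximal points of the domain model for modal transition systems form a Stone space, in which every element of the domain has a compact set of implementations. We determine which spaces these sets are. An infinite space is such a set of implementations iff it is a metrizable Stone space whose derived set has no isolated points. For image-finite systems, the only infinite spaces that occur are the Cantor set with finitely many isolated points added and seven further spaces. Each of these occurs for a finite-state system over a single event. It follows that the number of implementations is always finite or that of the continuum. In contrast, every metrizable Stone space is the set of common implementations of two modal transition systems.
\end{abstract}

\maketitle

\section{Introduction}

A modal transition system \cite{LT88} specifies a reactive program by listing the transitions it must have and the transitions it may have. The specification stands for the set of its implementations, and this set has a natural topology: two implementations are close if only a deep experiment tells them apart. Topological questions about it are questions about what finite observations can achieve. An implementation is an isolated point, for instance, exactly when one formula of Hennessy-Milner logic distinguishes it from all other implementations of the same specification.

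Huth \cite{Huth05} set up this topology in the domain $\D$ of modal transition systems from \cite{HJS04}. His main theorem states that the maximal points of $\D$ form a Stone space $\X$ in which image-finite labelled transition systems are dense. As a consequence, the set $M(d)$ of implementations of any $d\in\D$ is a metrizable Stone space; $\X$ itself is $M(\bot)$. This leaves open which of the continuum many metrizable Stone spaces occur.

The first aim of this paper is to turn Huth's theorem into a characterization. We prove that an infinite space is homeomorphic to some $M(d)$ iff it is a metrizable Stone space whose derived set is perfect (Theorem~\ref{thm:all}). So implementation sets obey exactly one law beyond those found in \cite{Huth05}. That law rules out, for example, a convergent sequence, and every other countably infinite space.

The second aim is to settle the same question for the specifications that are written in practice. If the system is image-finite, then an infinite implementation set is a Cantor set with finitely many isolated points added, or one of seven further spaces. All of these are realized by finite-state systems (Theorem~\ref{thm:finite}). The proof extends Marjanovi\'c's analysis of hyperspaces \cite{Mar72}, which covers systems with no must-transition at the initial state. Must-transitions contribute one space that is not a hyperspace.

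Both restrictions are features of a single specification. For the common implementations of two elements of $\D$ we show that Huth's conclusion cannot be strengthened at all: every metrizable Stone space occurs (Theorem~\ref{thm:two}).

A finite implementation set is discrete, so only its size is of interest. We do not determine which finite sizes occur for a single system.

\medskip\noindent\textbf{Outline:} Section~\ref{sec:domain} recalls the domain model and describes implementation sets as subspaces of a hyperspace. Section~\ref{sec:stone} proves the two classification theorems. Section~\ref{sec:app} applies them to counting implementations and treats common implementations. Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:concl} concludes.

\section{Implementations in the domain model}\label{sec:domain}

\subsection{Modal transition systems and refinement}
Throughout, $\act$ is a finite non-empty set of events.

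\begin{defi}\hfill
\begin{enumerate}
\item A \emph{modal transition system} is a triple $(\Sigma,R^a,R^c)$ with $R^a\s R^c\s\Sigma\times\act\times\Sigma$. The elements of $R^a$ are its \emph{must-transitions} and those of $R^c\sm R^a$ its \emph{may-transitions}. If $R^a=R^c$, it is a \emph{labelled transition system}.
\item The system is \emph{image-finite} iff finitely many transitions leave each state, and \emph{finite-state} iff $\Sigma$ is finite.
\item A relation $Q$ between states is a \emph{refinement} iff the following holds for all $(s,t)\in Q$. Each $(s,\alpha,s')\in R^a$ is matched by some $(t,\alpha,t')\in R^a$ with $(s',t')\in Q$, and each $(t,\alpha,t')\in R^c$ is matched by some $(s,\alpha,s')\in R^c$ with $(s',t')\in Q$. We then say that $t$ \emph{refines} $s$.
\end{enumerate}
\end{defi}

\subsection{The domain and its maximal points}
We use standard domain theory \cite{AJ94}. The Lawson topology of a bifinite domain is generated by the sets $\up k$, for $k$ compact, and their complements.

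\begin{defi}[\cite{HJS04,Huth05}]\hfill
\begin{enumerate}
\item The \emph{mixed powerdomain} $\mathcal M[D]$ of a bifinite domain $D$ consists of the pairs $(L,U)$ in which $L$ is Scott-closed, $U$ is a Lawson-closed upper set, and $L=\dn(L\cap U)$. It is ordered by $(L,U)\le(L',U')$ iff $L\s L'$ and $U'\s U$.
\item $\D$ is the initial solution of $D=\prod_{\alpha\in\act}\mathcal M[D]$. We write $d=((d^a_\alpha,d^c_\alpha))_{\alpha\in\act}$. The domain is a modal transition system in which the $\alpha$-successors of $d$ are $d^a_\alpha\cap d^c_\alpha$ for $R^a$ and $d^c_\alpha$ for $R^c$.
\item $\X$ is the set of maximal elements of $\D$, and $M(d)=\up d\cap\X$ is the \emph{implementation set} of $d$.
\end{enumerate}
\end{defi}

We rely on the following results.

\begin{fact}[\cite{AJ94,HJS04,Huth05}]\label{fact}\hfill
\begin{enumerate}
\item The Lawson topology makes $\D$ a metrizable Stone space. If $E$ is Lawson-closed, then $\up E$ is Lawson-closed and $\dn E$ is Scott-closed. Every element lies below a maximal one.
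\item The compact elements of $\D$ are generated from $\bot$ by forming elements whose components are $(\dn E,\up E')$, with $E$ and $E'$ finite sets of compact elements.
\item The order of $\D$ is refinement. Each state $s$ of an image-finite system is refinement-equivalent to an element $\langle s\rangle$ of $\D$, whose $\alpha$-component is
\[
\bigl(\dn\{\langle t\rangle\mid(s,\alpha,t)\in R^a\},\ \up\{\langle t\rangle\mid(s,\alpha,t)\in R^c\}\bigr).
\]
\item \textup{(Huth's theorem)} $\X$ is Lawson-closed. It is therefore a metrizable Stone space in which every $M(d)$ is closed. The sets $M(k)$ with $k$ compact form a base of clopen sets.
\end{enumerate}
\end{fact}

We write $M(s)$ for $M(\langle s\rangle)$.

\subsection{Implementation sets inside a hyperspace}

\begin{defi}
Let $U$ be a metrizable Stone space.
\begin{enumerate}
\item $\K(U)$ is the space of all closed subsets of $U$ with the Vietoris topology. The empty set is included, as an isolated point.
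\item For an arbitrary subset $S$ of $U$ and a family $\mathcal T$ of arbitrary subsets of $U$, put
\[
H(S;\mathcal T)=\{K\in\K(U)\mid K\s S\text{ and $K$ meets every }T\in\mathcal T\}.
\]
If $\mathcal T$ is finite, we call this set a \emph{box} and list the members of $\mathcal T$ after the semicolon.
\end{enumerate}
\end{defi}

For $x\in\K(\act\times\X)$ put $x_\alpha=\{y\mid(\alpha,y)\in x\}$. The first item below sharpens the isomorphism of sets in \cite{Huth05} to a homeomorphism.

\begin{prop}\label{prop:unfold}\hfill
\begin{enumerate}
\item The map $x\mapsto((\dn x_\alpha,x_\alpha))_\alpha$ is a homeomorphism from $\K(\act\times\X)$ onto $\X$. We identify the two spaces.
\item For all $d\in\D$ we have $M(d)=H(U(d);\mathcal A(d))$, where
\[
U(d)=\bigcup_\alpha\,\{\alpha\}\times(d^c_\alpha\cap\X),\qquad
\mathcal A(d)=\{\{\alpha\}\times M(e)\mid \alpha\in\act,\ e\in d^a_\alpha\cap d^c_\alpha\}.
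\]
Every member of $\mathcal A(d)$ is a subset of $U(d)$.
\item For a state $s$ of an image-finite system, $M(s)$ is the box
\[
H\Bigl(\,\bigcup_{(s,\alpha,t)\in R^c}\{\alpha\}\times M(t)\ ;\ \{\alpha\}\times M(t)\text{ for }(s,\alpha,t)\in R^a\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\hat x=((\dn x_\alpha,x_\alpha))_\alpha$, which is in $\D$ by Fact~\ref{fact}. We have $d\le\hat x$ iff $x_\alpha\s d^c_\alpha$ and $d^a_\alpha\s\dn x_\alpha$ for all $\alpha$. Since $d^a_\alpha=\dn(d^a_\alpha\cap d^c_\alpha)$, this says that $x\in H(U(d);\mathcal A(d))$. In particular, $d\le\hat x$ for $x=U(d)$. Also, $\hat x\le\hat y$ forces $x=y$. So the $\hat x$ are exactly the maximal elements, and (2) holds. Item (3) follows in the same way from Fact~\ref{fact}(3).

Let $k$ be compact, with $\alpha$-component $(\dn E_\alpha,\up E'_\alpha)$. Then $k\le\hat x$ iff each $x_\alpha$ meets $M(e)$ for all $e\in E_\alpha$ and lies in $\bigcup_{e\in E'_\alpha}M(e)$. This is a clopen condition on $x$. Hence $x\mapsto\hat x$ is a continuous bijection between compact Hausdorff spaces.
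\end{proof}

Let $\sim_0$ relate all points of $\X$. An \emph{$n$-cell} is a set $\{\alpha\}\times O$ with $O$ a class of $\sim_n$. Let $x\sim_{n+1}y$ iff $x$ and $y$ meet the same $n$-cells. By induction, $\sim_n$ has finitely many classes and they are clopen. By the last part of the proof and Fact~\ref{fact}(2), each $M(k)$ is a union of $\sim_n$-classes for some $n$. So these classes form a base of $\X$.

\begin{rem}
The space $\X$ is a labelled transition system, with an $\alpha$-transition from $x$ to $y$ iff $(\alpha,y)\in x$. The set $M(s)$ consists of the states of that system which refine $s$. Every pointed labelled transition system satisfies the same Hennessy-Milner formulas as exactly one point of $\X$. Implementations are thus counted up to logical equivalence, which is bisimilarity for image-finite systems and coarser in general.
\end{rem}

All our constructions use one fixed event $\alpha_0$. We identify a closed set $K\s\X$ with the point $\{\alpha_0\}\times K$ of $\X$. We write $(L,U)$ for the element of $\D$ with this $\alpha_0$-component and all other components $(\emptyset,\emptyset)$. In defining states, $\must t$ is a must-transition to $t$ and $\may t$ a may-transition to $t$, both labelled $\alpha_0$. A sum collects transitions, and the state $0$ has none.

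\section{Stone spaces of implementations}\label{sec:stone}

\subsection{Strata of a Stone space}
We first prove two criteria for homeomorphism. The derived set of a space is the set of its non-isolated points. It is \emph{perfect} iff, as a subspace, it has no isolated points.

\begin{defi}
Let $Y$ be a metrizable Stone space.
\begin{enumerate}
\item $Y_0$ is the set of isolated points of $Y$, and
\begin{align*}
Y_1&=Y\sm\cl{Y_0}, & Y_2&=Y\sm(Y_0\cup\cl{Y_1}), & Y_*&=\cl{Y_0}\cap\cl{Y_1},\\
Y_3&=Y_*\sm\cl{Y_2}, & Y_4&=Y_*\sm\cl{Y_3}, & Y_5&=(\cl{Y_2}\cap\cl{Y_3})\sm\cl{Y_4},\\
Y_7&=\cl{Y_3}\cap\cl{Y_4}.
\end{align*}
\item The \emph{strata} are the sets $Y_p$ with $p\in\{0,1,2,3,4,5,7\}$. The \emph{spectrum} of $Y$ is the set of those $p$ for which $Y_p\ne\emptyset$.
\item $Y$ is \emph{tame} iff $Y_7\s\cl{Y_5}$ and no subspace $Y_p$ with $p\ge1$ has an isolated point.
\end{enumerate}
\end{defi}

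In a tame space the index $p$ is Marjanovi\'c's accumulation order \cite{Mar72}, which explains the missing $6$. In any $Y$, the strata form a partition, $Y_*=Y_3\cup Y_4\cup Y_5\cup Y_7$, and
\begin{gather*}
\cl{Y_0}\sm\cl{Y_1}=Y_0\cup Y_2,\qquad
\cl{Y_0}\sm\cl{Y_2}=Y_0\cup Y_3,\qquad
\cl{Y_0}\sm\cl{Y_3}=Y_0\cup Y_2\cup Y_4,\\
\cl{Y_2}\cap\cl{Y_3}=Y_5\cup Y_7.
\end{gather*}
The sets $Y_1$, $Y_0\cup Y_2$ and $Y_0\cup Y_1\cup Y_2\cup Y_3=Y\sm(\cl{Y_1}\cap\cl{Y_2})$ are open.

Let $\sqsubseteq$ be the partial order generated by
\[
0\sqsubset2,\quad 0\sqsubset3,\quad 1\sqsubset3,\quad 1\sqsubset4,\quad 2\sqsubset4,\quad 2\sqsubset5,\quad 3\sqsubset5,\quad 4\sqsubset7,\quad 5\sqsubset7.
\]
If $Y$ is tame, then $\cl{Y_p}=\bigcup_{q\sqsupseteq p}Y_q$ for all $p$. So the spectrum is a lower set, and each point of $Y_q$ has arbitrarily small clopen neighbourhoods that meet exactly the strata $Y_p$ with $p\sqsubseteq q$.

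The next lemma is a case of the uniqueness theorems of Marjanovi\'c \cite{Mar72} and Pierce \cite{Pie72}. We include its short proof.

\begin{lem}\label{lem:tame}
Tame spaces $Y$ and $\tilde Y$ with the same spectrum and the same number of isolated points are homeomorphic.
\end{lem}

\begin{proof}
For a clopen set $B$, let $\sigma(B)$ be the set of indices of the strata it meets and $\nu(B)$ its number of isolated points. Then $\nu(B)$ is infinite iff $\sigma(B)\not\s\{0,1\}$. Write $B\approx\tilde B$ iff $\sigma$ and $\nu$ agree on the two sets. By Vaught's back-and-forth theorem \cite{Kop89} and symmetry, it suffices to show the following. If $B\approx\tilde B$ and $B=B^1\sqcup B^2$ is a clopen partition, then there is a clopen partition $\tilde B=\tilde B^1\sqcup\tilde B^2$ with $B^i\approx\tilde B^i$.

Suppose $\nu(B^1)$ is finite. Let $\tilde B^1$ consist of $\nu(B^1)$ isolated points of $\tilde B$ and, if $1\in\sigma(B^1)$, a non-empty clopen subset of $\tilde B\cap\tilde Y_1$. Take a proper subset if $1\in\sigma(B^2)$. Otherwise $\sigma(B)\s\{0,1,2\}$, so $\tilde B\cap\tilde Y_1$ is clopen and we take all of it. The case of finite $\nu(B^2)$ is symmetric.

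Suppose both numbers are infinite. By tameness we can choose distinct points $b(i,p)\in\tilde B\cap\tilde Y_p$ for $i=1,2$ and $p\in\sigma(B^i)\sm\{0\}$. Partition $\tilde B$ into finitely many clopen pieces that separate these points, such that the piece of $b(i,p)$ has $\sigma=\dn p$, and every piece has $\sigma\s\dn q$ for some $q\in\sigma(B)$. Put the piece of $b(i,p)$ into $\tilde B^i$. Put each other piece into some $\tilde B^i$ for which $\sigma(B^i)$ contains its $q$.
\end{proof}

We name the infinite tame spaces that we need by their spectra. Here $+$ is topological sum and $n$ is the discrete space with $n$ points.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
\C_1+n\ \ (n\ge0)&\{1\}\text{ or }\{0,1\} & \C_4&\{0,1,2,4\}\\
\C_2&\{0,2\} & \C_5&\{0,1,2,3,5\}\\
\C_1+\C_2&\{0,1,2\} & \C_4+\C_5&\{0,1,2,3,4,5\}\\
\C_3&\{0,1,3\} & \C_7&\{0,1,2,3,4,5,7\}
\end{array}
\]
Thus $\C_1$ is the Cantor set and $\C_2$ is Pe\l czy\'nski's space \cite{Pel65}. Apart from $\{0\}$, which gives the finite spaces, the only non-empty lower sets missing from the table are $\{0,1,2,3\}$ and $\{0,1,2,3,4\}$.

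The second criterion does not assume tameness. Its proof follows the method of Knaster and Reichbach \cite{KR53} for extending homeomorphisms.

\begin{lem}\label{lem:inv}
Let $Y$ and $\tilde Y$ be metrizable Stone spaces with perfect derived sets and $Y_*\ne\emptyset$. Suppose that $Y_2=\emptyset$ iff $\tilde Y_2=\emptyset$, and that some homeomorphism $h\colon Y_*\to\tilde Y_*$ maps $Y_*\cap\cl{Y_2}$ onto $\tilde Y_*\cap\cl{\tilde Y_2}$. Then $Y\cong\tilde Y$.
\end{lem}

\begin{proof}
Partition $Y\sm Y_*$ into a sequence of non-empty clopen subsets of $Y$ with diameters tending to $0$, each inside $Y_1$ or inside $Y_0\cup Y_2$. By Lemma~\ref{lem:tame}, each piece is finite, a copy of $\C_1$, or a copy of $\C_2$. Split the finite pieces into points, and split one isolated point off each copy of $\C_2$. If there are only finitely many copies of $\C_2$, merge them into one.

The one-point pieces now cluster exactly at $Y_*$, and so do the copies of $\C_1$. The copies of $\C_2$ cluster exactly at $Y_*\cap\cl{Y_2}$. There is no such copy if $Y_2=\emptyset$, there is one if $Y_2\ne\emptyset=Y_*\cap\cl{Y_2}$, and there are infinitely many otherwise. Partition $\tilde Y\sm\tilde Y_*$ in the same way. The hypotheses give equally many pieces of each kind.

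For each piece $B$, choose a point $w(B)\in Y_*$ nearest to $B$, and do likewise in $\tilde Y$. These distances tend to $0$. So for each kind with infinitely many pieces, the sequences $h(w(B))$ and $w(\tilde B)$ have the same cluster points. By a theorem of von Neumann \cite{Hal68}, two sequences in a compact metric space with the same cluster points can be matched bijectively so that the distances between matched terms tend to $0$. Match the pieces accordingly. The union of $h$ with arbitrary homeomorphisms between matched pieces is a continuous bijection $Y\to\tilde Y$.
\end{proof}

\subsection{Closed boxes are tame}

\begin{lem}\label{lem:box}
Let $F=H(S;T^1,\dots,T^r)$ be a box in $\K(U)$.
\begin{enumerate}
\item The closure of $F$ is $H(\cl S;\cl{T^1\cap S},\dots,\cl{T^r\cap S})$.
\item A member of $F$ is isolated in $F$ iff it is a finite set of isolated points of $S$.
\end{enumerate}
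\end{lem}

\begin{proof}
(1) The second box is closed and contains $F$. Any of its members is approximated by finite subsets that contain a point of each $\cl{T^j\cap S}$. Replacing those points by nearby points of $T^j\cap S$, and the remaining points by nearby points of $S$, gives a member of $F$.

(2) A finite set of isolated points of $S$ is clearly isolated in $F$. An infinite member is a limit of finite subsets that belong to $F$. A finite member $K$ with a point $y$ that is not isolated in $S$ is the limit of sets $K\cup\{y^j\}$, where $y^j\in S\sm K$ converges to $y$.
\end{proof}

\begin{prop}\label{prop:tame}
Let $A^1,\dots,A^m$ be closed subsets of a metrizable Stone space $U$. Then $F=H(U;A^1,\dots,A^m)$ is tame. If its spectrum contains $2$ and $3$, then it contains $5$.
\end{prop}

\begin{proof}
Put $B^j=\cl{U_0\cap A^j}$. Let $\bA$, $\bI$, $\bB$ and $\bD^i$ abbreviate the lists of the sets $A^j$, $U_0\cap A^j$, $B^j$ and $\cl{A^j\sm B^i}$, respectively, for $1\le j\le m$. We compute the strata of $F$ with Lemma~\ref{lem:box}. A set has no isolated points if it has a dense subset without any, or is a union of sets without any.

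\emph{Strata $0$ and $1$.} We have $F_0=H(U_0;\bA)$ and so $\cl{F_0}=H(\cl{U_0};\bB)$. Taking the complement in $F$ and then the closure gives
\begin{align}
F_1&=H(U;\bA,U_1)\cup\bigcup_{i=1}^m H(U\sm B^i;\bA),\notag\\
\cl{F_1}&=H(U;\bA,\cl{U_1})\cup\bigcup_{i=1}^m H(\cl{U\sm B^i};\bD^i).\label{eq:f1}
\end{align}
The set $F_1$ is open and disjoint from $F_0$, so it has no isolated points. The box
\[
O=H(U_0\cup U_2;\bI)
\]
is open and contained in $\cl{F_0}$. Hence $O$ is disjoint from $\cl{F_1}$.

\emph{Stratum $2$.} The box $H(U_0\cup U_2;\bI,U_2)$ lies in $O\sm F_0$ and hence in $F_2$. Conversely, let $K\in F_2$. Then $K\in\cl{F_0}\sm F_0$, and $K$ misses $\cl{U_1}$ by \eqref{eq:f1}. So $K$ meets $U_2$. It follows that the box is dense in $F_2$ and that
\[
\cl{F_2}=H(\cl{U_0};\bB,\cl{U_2}).
\]
Points of $U_2$ are limits of points of $U_0$. So the box has no isolated points, and neither has $F_2$.

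\emph{Stratum $3$.} From $F_3=\cl{F_0}\sm(F_0\cup\cl{F_2})$ we get
\begin{equation}\label{eq:f3}
F_3=H(U_0\cup U_3;\bB,U_3),\qquad \cl{F_3}=H(\cl{U_0};\bB,\cl{U_3}).
\end{equation}
Points of $U_3$ are limits of points of $U_0$, so $F_3$ has no isolated points.

\emph{Stratum $4$.} By \eqref{eq:f3}, $F_4$ consists of the members of $\cl{F_0}\cap\cl{F_1}$ that lie inside $S^0=U_0\cup U_2\cup U_4$. We distinguish whether such a member meets $U_4=S^0\cap\cl{U_1}$, and obtain from \eqref{eq:f1}
\begin{equation}\label{eq:f4}
F_4=H(S^0;\bB,U_4)\cup\bigcup_{i=1}^m H(S^i;\bB,\bD^i),\qquad S^i=(U_0\cup U_2)\cap\cl{U\sm B^i}.
\end{equation}
A point of $U_4$ is not isolated in $S^0$. For $i\ge1$, each member of the $i$th box contains a point $y\in B^i\cap S^i$. This $y$ is a limit of points of $U\sm B^i$, which eventually lie in the open set $U_0\cup U_2$ and hence in $S^i$. So $y$ is not isolated in $S^i$. Therefore $F_4$ has no isolated points.

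\emph{Stratum $7$.} By \eqref{eq:f3}, $F_7$ consists of the members of $\cl{F_4}$ that meet $\cl{U_3}$. By \eqref{eq:f4}, it is a union of boxes of the form $H(\cl{S^i};\dots,\cl{U_3})$ with $0\le i\le m$. Each $S^i$ is disjoint from $\cl{U_3}$. So every member of such a box contains a point of $\cl{S^i}\sm S^i$, which is not isolated in $\cl{S^i}$. Therefore $F_7$ has no isolated points.

\emph{Stratum $5$.} The box $G=H(U_0\cup U_2\cup U_3;\bI,U_2,U_3)$ has no isolated points, and
\[
\cl G=H(\cl{U_0};\bB,\cl{U_2},\cl{U_3})=\cl{F_2}\cap\cl{F_3}=F_5\cup F_7.
\]
It is contained in the open box $H(U_0\cup U_1\cup U_2\cup U_3;\bI)$. A member of this open box that belonged to $F_4$ would lie inside $S^0$ and so inside $U_0\cup U_2$. It would then belong to $O$, contrary to $F_4\s\cl{F_1}$. Thus $G$ is disjoint from $\cl{F_4}$, and $G\s F_5$. It follows that $F_5$ has no isolated points and that $F_7\s\cl{F_5}$.

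Finally, if $F_2$ and $F_3$ are non-empty, then so are $F_0$, $U_2$ and $U_3$, and hence so is $G$.
\end{proof}

For $m=0$ the formulas of this proof recover Marjanovi\'c's computation for hyperspaces.

\begin{cor}\label{cor:hyper}
The spectrum of $\K(U)$ contains $0$. It contains $p\in\{1,2,3,4\}$ iff $U_p\ne\emptyset$. It contains $5$ iff $U_2$ and $U_3$ are non-empty, and $7$ iff $U_3$ and $U_4$ are non-empty.
\end{cor}

In particular, $\C_4+\C_5$ is not a hyperspace.

\subsection{Implementation sets of image-finite systems}
Our examples are assembled from the states
\begin{gather*}
o=\must o,\qquad p=\may p,\qquad c=\must c+\may p,\qquad z=\must0+\may p,\\
q=\must0+\may q,\qquad r=\may0+\may c+\may q.
\end{gather*}
Put $P=M(p)$, $\Gamma=M(c)$, $Z=M(z)$, $N=M(q)$ and $E=M(r)$. All of these are subsets of $P=\K(P)$. The state $o$ has a single implementation $\Omega=\{\Omega\}$. Let $T\s P$ be the set of hereditarily finite sets, that is, of finite trees.

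\begin{lem}\label{lem:blocks}\hfill
\begin{enumerate}
\item $P_0=T$ is dense in $P$. The set $Z=\{x\in P\mid\emptyset\in x\}$ is clopen in $P$, and $P\cong Z\cong\C_2$.
\item $\Gamma=P\sm T$, and this is a Cantor set.
\item $E_0=E\cap T$, and the spaces $E$, $E\cap Z$ and $E\sm Z$ all have spectrum $\{0,1,3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Truncating $x\in P$ at depth $n$ gives a point of $T$ that is $\sim_n$-equivalent to $x$. So $T$ is dense and contains $P_0$. Points of $T$ are isolated by induction and Lemma~\ref{lem:box}(2). The set $Z$ is clopen because $\emptyset$ is isolated. Both $P$ and $Z$ are infinite closed boxes with dense isolated points, so Proposition~\ref{prop:tame} and Lemma~\ref{lem:tame} apply.

(2) We have $\Gamma=H(P;\Gamma)$. Every point of $\Gamma$ has a member in $\Gamma$, so $\Gamma\cap T=\emptyset$. By Lemma~\ref{lem:box}(2), $\Gamma$ has no isolated points. By the same lemma, each $x\in P\sm T$ has a member in $P\sm T$. So the pairs $(c,x)$ for $x\in P\sm T$ and $(p,x)$ for $x\in P$ form a refinement, and $P\sm T\s\Gamma$.

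(3) A point $x$ is in $N$ iff $\emptyset\in x\s\{\emptyset\}\cup N$. So $N$ is infinite, and $N\sm T\ne\emptyset$ by compactness. For $x\in N$ and $b\in P$ define
\[
x[0,b]=b,\qquad x[n+1,b]=\{\emptyset\}\cup\{y[n,b]\mid y\in x\sm\{\emptyset\}\}.
\]
For fixed $n$ and $b$ there are only finitely many values, and $x[n,b]\sim_n x$. For $b=\{\emptyset\}$ we have $x[n,b]\in N\cap T$, so $N\cap T$ is dense in $N$. If $x\in N\sm T$, then $x$ has a member in $N\sm T$. By induction, $\Omega$ is reachable from $x[n,\Omega]$, and therefore $x[n,\Omega]\in\Gamma\sm N$.

For $G=\{\emptyset\}\cup\Gamma\cup N$ this shows that $G_0=G\cap T$, $G_1=\Gamma\sm N$, $G_2=\emptyset$ and $G_3=N\sm T$. Since $E=\K(G)$, we get $E_0=E\cap T$, and $E$ has spectrum $\{0,1,3\}$ by Corollary~\ref{cor:hyper}. The map $x\mapsto x\sm\{\emptyset\}$ is a homeomorphism from $E\cap Z$ onto $E\sm Z$, so both of these have that spectrum too.
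\end{proof}

\begin{thm}\label{thm:finite}
The following are equivalent for an infinite topological space $Y$.
\begin{enumerate}
\item $Y\cong M(s)$ for a state $s$ of an image-finite modal transition system.
\item $Y\cong M(s)$ for a state $s$ of a finite-state modal transition system that uses only one event.
\item $Y$ is homeomorphic to $\C_1+n$ for some $n\ge0$, or to one of
\[
\C_2,\quad \C_1+\C_2,\quad \C_3,\quad \C_4,\quad \C_5,\quad \C_4+\C_5,\quad \C_7.
\]
\end{enumerate}
The spaces in \textup{(3)} are pairwise non-homeomorphic.
\end{thm}

\begin{proof}
The last claim holds because spectrum and number of isolated points are topological invariants. Clearly (2) implies (1). By Propositions~\ref{prop:unfold}(3) and~\ref{prop:tame} and Lemma~\ref{lem:tame}, (1) implies (3). It remains to realize each space in (3). By the same results it suffices to realize its spectrum and its number of isolated points.

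The states $c$, $p$ and $r$ realize $\C_1$, $\C_2$ and $\C_3$ by Lemma~\ref{lem:blocks}.

\emph{The spaces $\C_1+\C_2$ and $\C_5$.} The set $M(\must c)=H(\Gamma;\Gamma)$ is a Cantor set disjoint from $Z$. By Corollary~\ref{cor:hyper}, $\may z+\may{(\must c)}$ realizes $\C_1+\C_2$. The space $Z\cup E$ is the sum of $Z$ and $E\sm Z$, so it has spectrum $\{0,1,2,3\}$. By the same corollary, $\may z+\may r$ realizes $\C_5$.

\emph{The spaces $\C_4$ and $\C_4+\C_5$.} The states $\must r+\may p$ and $v=\must r+\may z$ have the implementation set $F=H(U;E)$, with $U=P$ and $U=Z\cup E$ respectively. In both cases $U_0=U\cap T$, so the set $B^1$ in the proof of Proposition~\ref{prop:tame} is $\cl{E_0}$. Choose $y\in E_3\cap Z$. Then $\{y\}$ is in $\cl{F_0}$, and it is a limit of points $\{y'\}\in F_1$ with $y'\in E_1$. Since $y\notin\cl{U_3}$, we get $\{y\}\in F_4$ from \eqref{eq:f3}.

If $U=P$, then $U_3=\emptyset$ and so $F_3=\emptyset$. Hence $F\cong\C_4$.

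If $U=Z\cup E$, then $F_3\ne\emptyset$ by \eqref{eq:f3}, so the spectrum contains $0,\dots,5$. Let $K\in F_4$. Since $U_4=\emptyset$, we have $K\s U_0\cup U_2$. A point of $K\sm Z$ would lie in $U_0\cap E$ and would put $K$ into the box $O$, which is disjoint from $F_4$. So all members of $F_4$, and hence of $\cl{F_4}$, lie inside $Z$. All members of $\cl{F_3}$ meet $\cl{U_3}\s E\sm Z$. Thus $F_7=\emptyset$ and $F\cong\C_4+\C_5$.

\emph{The space $\C_7$} is realized by $\may v$, by Corollary~\ref{cor:hyper}.

\emph{The spaces $\C_1+n$ with $n\ge1$.} Let $t^1,\dots,t^{n-1}$ be finite trees of must-transitions with distinct implementations $y^1,\dots,y^{n-1}\in T$. Consider the state
\[
\may{(\must c)}+\sum_i\may{(\must o+\must t^i)}
+\sum_{i<j}\Bigl(\must{(\must o+\may t^i+\may t^j)}+\may{(\must c+\must t^i+\must t^j)}\Bigr).
\]
Put $x^i=\{\Omega,y^i\}$. The implementation set $F$ of this state is a box $H(U;\dots)$ whose sets to be met are
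\[
\{\{\Omega\},\ x^i,\ x^j,\ \{\Omega,y^i,y^j\}\}\qquad(i<j).
\]
The point $\{\Omega\}$ lies in the Cantor set $M(\must c)$, and $\{\Omega,y^i,y^j\}$ lies in the Cantor set $M(\must c+\must t^i+\must t^j)$. None of these Cantor sets contains any $x^l$, because $x^l$ has exactly one member in $T$. So $U_0=\{x^1,\dots,x^{n-1}\}$, and $F_0$ consists of the $n$ subsets of $U_0$ that omit at most one point. As $F$ is infinite, $F\cong\C_1+n$.
\end{proof}

The argument for Lemma~\ref{lem:blocks}(1), applied to all events, shows that $\X$ itself is $\C_2$.

\subsection{Derived sets of implementation sets are perfect}
For a general $d\in\D$ the family $\mathcal A(d)$ is infinite and Proposition~\ref{prop:tame} does not apply. We use instead that the members of $\mathcal A(d)$ are again implementation sets, and that they lie inside $U(d)$.

\begin{prop}\label{prop:perfect}
For all $d\in\D$, every neighbourhood in $M(d)$ of a non-isolated point of $M(d)$ is uncountable. In particular, the derived set of $M(d)$ is perfect.
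\end{prop}

\begin{proof}
The second claim follows from the first, since $M(d)$ has only countably many isolated points. Put $F=M(d)$ and $U=U(d)$. Any closed set between a member of $F$ and $U$ is a member of $F$. Let $K\in F$ be non-isolated, and suppose that $O=\{L\in F\mid L\sim_{n+1}K\}$ is countable.

Every $L\in O$ is open in $U$. Otherwise there are distinct points of $U\sm L$ that converge to some $y\in L$ and lie in the $n$-cell of $y$. Adding any set of them to $L$ gives a member of $O$, so $O$ would be uncountable. In particular $K$ is clopen in $U$. After increasing $n$, we may assume that every $n$-cell meeting $K$ has its intersection with $U$ inside $K$. Then all members of $O$ are subsets of $K$.

Choose $L^j\in O\sm\{K\}$ converging to $K$, and $y^j\in K\sm L^j$. The set $L^j\cup\{y^j\}$ is in $O$ and hence open in $U$. So $y^j$ is isolated in $U$, and $K\sm\{y^j\}\in F$. An isolated point of $U$ that lies in $K$ lies in almost all $L^j$. Passing to a subsequence, we may therefore assume that the $y^j$ are distinct, converge to some $y\in K$, and lie in the $n$-cell of $y$. Write $y^j=(\alpha,x^j)$.

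Call two points of $\X=\K(\act\times\X)$ \emph{adjacent} iff their symmetric difference has exactly one element. No three points are pairwise adjacent. By Ramsey's theorem we may pass to a further subsequence in which no two $x^j$ are adjacent.

We claim that for every $S\s\N$ the closed set $K^S=K\sm\{y^j\mid j\in S\}$ belongs to $F$. Suppose instead that $K^S$ misses some $A\in\mathcal A(d)$. Then $A\cap K$ is non-empty and consists of points $y^j$. It is not a single point, because $K\sm\{y^j\}\in F$. So $A=\{\alpha\}\times M(e)$, and $M(e)$ contains two distinct points $x^i$ and $x^j$, say with $t\in x^j\sm x^i$. By Proposition~\ref{prop:unfold}(2) for $e$, the point $x=x^i\cup\{t\}$ is in $M(e)$. Since $x^i\s x\s x^i\cup x^j$ and $x^i\sim_n x^j$, we have $x\sim_n x^i$. Thus $(\alpha,x)$ lies in $A\s U$ and in the $n$-cell of $y$, hence in $A\cap K$. So $x$ is one of the $x^l$, and it is adjacent to $x^i$. This contradiction proves the claim.

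The point $y$ is not isolated in $U$, so it belongs to every $K^S$. Hence the sets $K^S$ are uncountably many members of $O$, a contradiction.
\end{proof}

\subsection{Implementation sets of arbitrary systems}
To prove the converse, we show that modal transition systems can express any bipartite covering condition, at the price of one extra Cantor set of implementations.

\begin{lem}\label{lem:cover}
Let $V$ and $V'$ be non-empty metrizable Stone spaces, $\infty\in V'$, and $R\s V\times V'$. Let $F$ be the subspace of $\K(V)\times\K(V')$ of those $(K,K')$ such that $\infty\in K'$ and, for all $(v,v')\in R$, we have $v\in K$ or $v'\in K'$. Then $M(d)\cong F+\C_1$ for some $d\in\D$.
\end{lem}

\begin{proof}
Replacing $R$ by its closure does not change $F$, so let $R$ be closed. As $\X$ contains a Cantor set, we may regard $V$, $V'$ and a Cantor set $\Lambda$ as disjoint closed subsets of $\X$. Fix $\mu\in\Lambda$, and put $\hat v=\{\mu,v\}$ for $v\in V\cup V'$. Let
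\begin{align*}
J&=\{\{\lambda\}\mid\lambda\in\Lambda\}\cup\{\{\lambda,v,v'\}\mid\lambda\in\Lambda,\ v\in V,\ v'\in V'\},\\
U&=\{\hat v\mid v\in V\cup V'\}\cup J.
\end{align*}
Then $U$ is closed in $\X$ and is the topological sum of copies of $V$ and $V'$ and the Cantor set $J$.

For $(v,v')\in R$, let $f(v,v')$ be the element $(\dn\mu,\{\mu,v,v'\})$ of $\D$. Then
\[
M(f(v,v'))=\{\{\mu\},\ \hat v,\ \hat v',\ \{\mu,v,v'\}\}\s U.
\]
For compact $k$, the condition $k\le f(v,v')$ is clopen in $(v,v')$ by Fact~\ref{fact}(2). So $f$ is continuous for the Lawson topology, and $E=f(R)\cup\{\hat\infty\}$ is Lawson-closed. Therefore $d=(\dn E,\up E\cup U)$ is an element of $\D$, and
\[
M(d)=H(U;\{M(e)\mid e\in E\}).
\]
The members of $M(d)$ that miss $J$ form a clopen copy of $F$.

The members that meet $J$ form a non-empty clopen set, and we show that it has no isolated points. The points of $J$ that do not have $\mu$ as a member form a dense open subset of $J$, which is disjoint from every $M(e)$ with $e\in E$. Given $K\in M(d)$ and $y\in K\cap J$, choose non-empty clopen sets $J^n$ inside that subset which omit $y$ and converge to $\{y\}$. Then $K\cup J^n$ and $K\sm J^n$ are distinct members of $M(d)$, and both converge to $K$.
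\end{proof}

\begin{thm}\label{thm:all}
An infinite topological space $Y$ is homeomorphic to $M(d)$ for some $d\in\D$ iff $Y$ is a metrizable Stone space whose derived set is perfect.
\end{thm}

\begin{proof}
The condition is necessary by Fact~\ref{fact}(4) and Proposition~\ref{prop:perfect}. Conversely, let $Y$ satisfy it. If $Y_*=\emptyset$, then $Y$ is tame with spectrum inside $\{0,1,2\}$, and Theorem~\ref{thm:finite} applies. So let $Y_*\ne\emptyset$.

Partition $Y\sm Y_*$ as in the proof of Lemma~\ref{lem:inv}. Form a set $I$ by choosing one point from each piece that is a point or a copy of $\C_2$. Let $I'\s I$ consist of the points chosen from copies of $\C_2$. Then $V=Y_*\cup I$ is closed in $Y$, and $I$ is its set of isolated points and is dense in it. The set of accumulation points of $I'$ is $Y_*\cap\cl{Y_2}$, and $I'=\emptyset$ iff $Y_2=\emptyset$.

For each $i\in I'$ take a copy $G^i$ of the convergent sequence $\omega+1$. For each two-element set $\pi\s I$ and each $k\in\N$ take a point $g(\pi,k)$. Let $V'$ be the one-point compactification, by a point $\infty$, of the topological sum of all of these. Put
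\[
R=\{(i,g)\mid i\in I',\ g\in G^i\}\cup\{(i,g(\pi,k))\mid i\in\pi,\ k\in\N\},
\]
and let $F$ be as in Lemma~\ref{lem:cover}.

A point $(K,K')\in F$ with $|K|\ge2$ is not isolated. If $K$ contains a two-element set $\pi\s I$, we may add $g(\pi,k)$ to $K'$ or remove it from $K'$, and this change becomes arbitrarily small as $k$ grows. Otherwise $K$ contains a point $w\in Y_*$ and at most one point of $I$. We may then add to $K$ a new point of $I$ arbitrarily near $w$.

The points with $|K|\le1$ form a closed set, and they are the following.
\begin{itemize}
\item The points $(\emptyset,V')$ and $(\{i\},V')$ for $i\in I\sm I'$. These are isolated.
\item For each $i\in I'$, the points $(\{i\},K')$ with $K'\supseteq V'\sm G^i$. They form a clopen copy of $\K(\omega+1)\cong\C_2$, in which $(\{i\},V')$ is not isolated.
\item The points $(\{w\},V')$ for $w\in Y_*$. Each is the limit both of $(\{i^n\},V')$ and of $(\{w,i^n\},V')$, where $i^n\in I$ converges to $w$.
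\end{itemize}
It follows that $\cl{F_0}$ is the set of points with $|K|\le1$, that $F_2$ is the union of the derived sets of the copies of $\C_2$, and that $h(w)=(\{w\},V')$ is a homeomorphism from $Y_*$ onto $F_*$. Moreover, $h(w)\in\cl{F_2}$ iff $w$ is an accumulation point of $I'$, and $F_2=\emptyset$ iff $I'=\emptyset$.

Adding a summand $\C_1$ to $F$ changes neither $F_2$ nor $F_*$. By Lemma~\ref{lem:cover}, $F+\C_1\cong M(d)$ for some $d$, and this space has a perfect derived set by Proposition~\ref{prop:perfect}. Lemma~\ref{lem:inv} now gives $Y\cong M(d)$.
\end{proof}

\section{Applications of the classification}\label{sec:app}

\subsection{Counting implementations and implementation sets}

\begin{cor}\hfill
\begin{enumerate}
\item For every $d\in\D$ and every formula $\phi$ of Hennessy-Milner logic, the set of implementations of $d$ that satisfy $\phi$ is finite or has the cardinality of the continuum.
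\item There are continuum many pairwise non-homeomorphic implementation sets. Only countably many of these types come from image-finite systems.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The set is clopen in $M(d)$. If it is infinite, then its derived set is non-empty, compact and perfect, and so is a Cantor set.

(2) Let $W$ be a non-empty metrizable Stone space. For $n\ge1$, let $W^n$ be a finite $1/n$-net in $W$, and let $L^n$ be a copy of $\C_1+1$ in the interval $(\frac1{n+1},\frac1n)$. Then $Y=(W\times\{0\})\cup\bigcup_n W^n\times L^n$ satisfies the condition of Theorem~\ref{thm:all}, and $Y_*\cong W$. There are continuum many pairwise non-homeomorphic $W$; see \cite{CG01}. The last claim follows from Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Common implementations}
The consistency measures of \cite{Huth05} concern the compact sets $M(d)\cap M(e)$. To classify these, we represent Stone spaces as families of sets. We give $\mathcal P(\N)$ the topology of the Cantor cube, and call a family \emph{hereditary} iff it is closed under taking subsets.

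\begin{lem}\label{lem:hered}
Every non-empty metrizable Stone space $Y$ is homeomorphic to a closed hereditary subset of $\mathcal P(\N)$.
\end{lem}

\begin{proof}
Let $B\s Y$ be non-empty and clopen. If $B$ is countable, its rank $\rho(B)$ is the largest ordinal whose Cantor-Bendixson derivative of $B$ is non-empty. Otherwise $\rho(B)=\infty$. Call $B$ \emph{simple} iff it is uncountable or that last derivative is a single point. We use three elementary facts.
\begin{itemize}
\item Every $B$ is a finite disjoint union of simple sets of rank $\rho(B)$.
\item An uncountable $B$ splits into two uncountable clopen sets.
\item If $B$ is countable and simple and $\beta<\rho(B)$, then $B$ splits into simple sets of ranks $\rho(B)$ and $\beta$.
\end{itemize}

A \emph{frame} is a partition $(Y^\sigma)_{\sigma\in\Delta}$ of $Y$ into simple sets, indexed by a finite hereditary family $\Delta$ of finite subsets of $\N$, such that $\sigma\s\tau$ implies $\rho(Y^\sigma)\ge\rho(Y^\tau)$. By the first fact there is a frame with $\Delta=\{\emptyset,\{1\},\dots,\{k\}\}$ for some $k\ge0$.

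Frames can be refined by the following step. Suppose $Y^\tau=B\sqcup B'$ with $B$ and $B'$ simple and $\rho(B)=\rho(Y^\tau)$, and suppose that $\rho(B')<\rho(B)$ if $Y^\tau$ is countable. Take a number $n$ that has not been used. Put $B$ at index $\tau$ and $B'$ at index $\tau\cup\{n\}$. For each $\sigma\subsetneq\tau$, split $Y^\sigma$ into a simple set of rank $\rho(Y^\sigma)$, kept at $\sigma$, and a simple set placed at $\sigma\cup\{n\}$. Choose the latter uncountable if $Y^\sigma$ is uncountable, and of rank $\rho(B')$ otherwise. This is possible, since a countable $Y^\sigma$ has $\rho(Y^\sigma)\ge\rho(Y^\tau)>\rho(B')$. The result is again a frame.

Given a frame and a clopen set $O$, choose $\tau$ minimal such that $Y^\tau$ meets both $O$ and its complement. One of $Y^\tau\cap O$ and $Y^\tau\sm O$ has rank $\rho(Y^\tau)$. The other is a finite disjoint union of simple sets, of smaller rank if $Y^\tau$ is countable. Split these off one by one with the step above. By minimality of $\tau$, the number of pieces cut by $O$ drops by one. So after finitely many steps, $O$ is a union of pieces.

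Treat all clopen sets of $Y$ in turn. This gives a sequence of frames with index families $\Delta^k$; put $N^k=\bigcup\Delta^k$. The piece at $\sigma$ in a later frame is contained in the piece at $\sigma\cap N^k$ in the $k$th frame. Map $y\in Y$ to the union of the indices of all pieces that contain $y$. This map is continuous and injective. By compactness its image is
\[
\Bigl\{S\s\bigcup_kN^k\ \Bigm|\ S\cap N^k\in\Delta^k\text{ for all }k\Bigr\},
\]
which is closed and hereditary.
\end{proof}

\begin{thm}\label{thm:two}\hfill
\begin{enumerate}
\item A space is homeomorphic to $M(d)\cap M(e)$ for some $d,e\in\D$ iff it is a metrizable Stone space.
\item A space is homeomorphic to the set of common implementations of finitely many image-finite systems iff it is finite and discrete or is listed in Theorem~\ref{thm:finite}. Two finite-state systems always suffice.
\end{enumerate}
\end{thm}

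\begin{proof}
In both items the empty space is $M(0)\cap M(\must0)$.

(1) Necessity is Fact~\ref{fact}(4). By Lemma~\ref{lem:hered}, it suffices to realize a non-empty closed hereditary $\mathcal H\s\mathcal P(\N)$. Choose distinct points $y^n\in\X$, for $n\in\N\cup\{\infty\}$, with $y^n\to y^\infty$. Put $x^n=\{y^n\}$, $S=\{x^n\mid n\le\infty\}$ and $e=(\dn x^\infty,S)$. Then $K\mapsto\{n\mid x^n\notin K\}$ is a homeomorphism from $M(e)=H(S;\{x^\infty\})$ onto $\mathcal P(\N)$.

For each finite $\sigma\notin\mathcal H$ put $f^\sigma=(\emptyset,\{y^n\mid n\in\sigma\})$. Then $M(f^\sigma)\cap S=\{x^n\mid n\in\sigma\}$. Let $L$ be the Scott closure of the set of all $f^\sigma$, and put $d=(L,\D)$. Since $\dn K$ is Scott-closed, a point $K\in M(e)$ is in $M(d)$ iff $K$ meets every $M(f^\sigma)$. This says that $\{n\mid x^n\notin K\}$ contains no finite $\sigma\notin\mathcal H$, that is, that it belongs to $\mathcal H$.

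(2) A finite intersection of boxes given by closed sets is again such a box, so Proposition~\ref{prop:tame} gives necessity. The infinite spaces are realized by Theorem~\ref{thm:finite}, taking the same system twice. For $n\ge1$ and $t^1,\dots,t^{n-1}$ as in the proof of that theorem, the states
\[
\sum_i\may{(\must t^i)}\qquad\text{and}\qquad\may p+\sum_{i<j}\must{(\may t^i+\may t^j)}
\]
have exactly $n$ common implementations. They are the subsets of $\{\{y^i\}\mid 1\le i<n\}$ that omit at most one point.
\end{proof}

\section{Related work}\label{sec:related}

Huth, Jagadeesan and Schmidt \cite{HJS04} construct $\D$ and prove that it is fully abstract for refinement. Huth \cite{Huth05} proves that $\X$ is a Stone space and that implementation sets are compact. We use these results and do not reprove them.

Abramsky \cite{Abr05} describes the space $\X$ for one event in five ways, among them as the final coalgebra of the Vietoris functor and as the Stone space of the free modal algebra. Alessi, Baldan and Honsell \cite{ABH03} study classes of bifinite domains whose maximal points form Stone spaces.

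Pe\l czy\'nski \cite{Pel65} shows that all infinite metrizable Stone spaces with dense isolated points have the same hyperspace. That $\X$ is $\C_2$ follows at once from his theorem, and we do not claim it as new.

Marjanovi\'c \cite{Mar72} introduces accumulation orders and uses them to find the nine metrizable Stone spaces that are homeomorphic to their own space of non-empty closed subsets; see also Oka \cite{Oka05}. The strata, the spaces $\C_p$ and the case $m=0$ of Proposition~\ref{prop:tame} come from that work. What is added here is the treatment of sets that must be met, the resulting type $\C_4+\C_5$, and the realization of all types by finite-state specifications.

Pierce \cite{Pie72} classifies the metrizable Stone spaces of finite type. Apps \cite{Apps} studies partitions of Stone spaces indexed by posets, and relates those generated by one open set to the Rieger-Nishimura ladder. Our order $\sqsubseteq$ is a finite part of that ladder.

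Closed hereditary families are the adequate compacta of Talagrand \cite{Tal79}. We know of no reference for Lemma~\ref{lem:hered} and have therefore proved it.

Bene\v s, K\v ret\'insk\'y, Larsen and Srba \cite{BKLS12} show that inclusion between the implementation sets of finite-state modal transition systems is EXPTIME-complete. Their question compares two such sets inside $\X$, whereas ours concerns the topology of one.

\section{Conclusions}\label{sec:concl}

We determined the infinite implementation sets of modal transition systems up to homeomorphism. For arbitrary elements of $\D$ they are the metrizable Stone spaces with perfect derived set. For image-finite systems, and equally for finite-state ones, they are the spaces $\C_1+n$ and seven others. For the common implementations of two systems we obtained a classification that includes the finite spaces: all metrizable Stone spaces occur in general, and in the image-finite case only the finite spaces are added to the list. The question left open is a combinatorial one, namely whether every positive integer is the number of implementations of a single modal transition system.

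\begin{thebibliography}{99}

\bibitem{Abr05} S.~Abramsky. A Cook's tour of the finitary non-well-founded sets. In \emph{We Will Show Them! Essays in Honour of Dov Gabbay}, College Publications, 2005. arXiv:1111.7148.

\bibitem{AJ94} S.~Abramsky and A.~Jung. Domain theory. In \emph{Handbook of Logic in Computer Science}, vol.~3, 1--168. Oxford University Press, 1994.

\bibitem{ABH03} F.~Alessi, P.~Baldan and F.~Honsell. A category of compositional domain-models for separable Stone spaces. \emph{Theoret. Comput. Sci.} 290 (2003), 599--635.

\bibitem{Apps} A.~B.~Apps. Stone space partitions indexed by a poset. arXiv:2104.14263.

\bibitem{BKLS12} N.~Bene\v s, J.~K\v ret\'insk\'y, K.~G.~Larsen and J.~Srba. EXPTIME-completeness of thorough refinement on modal transition systems. \emph{Inform. and Comput.} 218 (2012), 54--68.

\bibitem{CG01} R.~Camerlo and S.~Gao. The completeness of the isomorphism relation for countable Boolean algebras. \emph{Trans. Amer. Math. Soc.} 353 (2001), 491--518.

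\bibitem{Hal68} P.~R.~Halmos. Permutations of sequences and the Schr\"oder-Bernstein theorem. \emph{Proc. Amer. Math. Soc.} 19 (1968), 509--510.

\bibitem{Huth05} M.~Huth. Labelled transition systems as a Stone space. \emph{Log. Methods Comput. Sci.} 1 (1:1) (2005), 1--28.

\bibitem{HJS04} M.~Huth, R.~Jagadeesan and D.~A.~Schmidt. A domain equation for refinement of partial systems. \emph{Math. Structures Comput. Sci.} 14 (2004), 469--505.

\bibitem{KR53} B.~Knaster and M.~Reichbach. Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies. \emph{Fund. Math.} 40 (1953), 180--193.

\bibitem{Kop89} S.~Koppelberg. \emph{Handbook of Boolean Algebras}, vol.~1. North-Holland, 1989.

\bibitem{LT88} K.~G.~Larsen and B.~Thomsen. A modal process logic. In \emph{Proc. LICS 1988}, 203--210.

\bibitem{Mar72} M.~M.~Marjanovi\'c. Exponentially complete spaces III. \emph{Publ. Inst. Math. (Beograd) (N.S.)} 14(28) (1972), 97--109.

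\bibitem{Oka05} S.~Oka. The topological types of hyperspaces of 0-dimensional compacta. \emph{Topology Appl.} 149 (2005), 227--237.

\bibitem{Pel65} A.~Pe\l czy\'nski. A remark on spaces $2^X$ for zero-dimensional $X$. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 13 (1965), 85--89.

\bibitem{Pie72} R.~S.~Pierce. Compact zero-dimensional metric spaces of finite type. \emph{Mem. Amer. Math. Soc.} 130 (1972).

\bibitem{Tal79} M.~Talagrand. Espaces de Banach faiblement $K$-analytiques. \emph{Ann. of Math.} 110 (1979), 407--438.

\end{thebibliography}

\end{document}
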